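\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fg}{\mathfrak g}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Proof}{\medskip\centerline{\bf Proof:}\nopagebreak\smallskip}
\newcommand{\done}{\hfill$\square$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Dispersionless integrability\\ and the Galois theory of rays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the integrability of a multidimensional PDE is decided by the differential Galois groups of the variational equations along the rays of its formal linearization. For determined analytic systems of any order, in any number $n\geq3$ of variables, with an irreducible characteristic variety satisfying a nondegeneracy condition, there are only three possibilities. Either the rays have a complete set of local first integrals, as for linear equations, or the system has a dispersionless Lax pair, or all the Galois groups are maximal. Thus, outside the first case, any local structure on the contact manifold of rays forces a Lax pair. For quadratic cones the second case is Einstein-Weyl geometry in 3D and self-duality in 4D.
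\end{abstract}

\section{Introduction}

Consider a system of partial differential equations (PDEs)
\begin{equation}\label{E}
\E:\qquad E(x^i,u,u_{x^i},u_{x^ix^j},\dots)=0
\end{equation}
for a vector function $u$ of $x^1,\dots,x^n$. Short waves of its formal linearization travel along the bicharacteristics of the symbol, which we call {\it rays}. They depend on the background solution $u$, and locally form a contact manifold of dimension $2n-3$. For a scalar second order equation they are the null geodesics of the conformal structure $g$ given by the symbol.

Several links between linearization and integrability are known.

\begin{itemize}
\item Ferapontov and Kruglikov \cite{FK} showed, for four classes of PDEs in 3D, that integrability by hydrodynamic reductions amounts to the Einstein-Weyl property of $g$. They proposed self-duality as its counterpart in 4D, and asked for a contact-invariant theory and for extensions to higher orders and dimensions.

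\item Calderbank and Kruglikov \cite{CK} proved that dispersionless Lax pairs of determined systems are characteristic. When the characteristic variety is a nonsingular quadric, they showed that a nondegenerate Lax pair exists precisely when $g$ is nontrivially Einstein-Weyl (3D) or self-dual (4D). Quadrics of rank four in 5D were treated in \cite{KM}. An algebraic procedure giving the Weyl covector of a non-Monge-Amp\`ere equation was found in \cite{BFKN}.

\item For Hamiltonian ODEs, integrability restricts the differential Galois groups of the variational equations \cite{MR,MRS}. This is one of the motivations given in \cite{FK}. The Galois groupoid of Malgrange \cite{Mal} records all differential invariants of a flow at once.
\end{itemize}

The results on PDEs compare two prescribed structures, a Lax pair and a curvature condition. They leave open whether an equation that fails the test carries hidden structure of some other kind. This suggests the following question: {\bf is there a Galois group, built from the formal linearization, which decides whether a PDE is integrable?}

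We show that there is. A {\it ray invariant} is a first integral of the ray flow, or of one of its higher variational equations, which depends on finitely many derivatives of $u$. Conformal Killing tensors and Lax pairs give ray invariants. So does any distribution, tensor, connection or other geometric structure on the space of rays, beyond the contact structure itself, that is locally expressed through $u$. Call $\E$ {\it ray-trivial} if its rays have $2n-3$ independent first integrals of this local kind. Linear and semilinear systems are ray-trivial, and there is a finite test for this property (Theorem \ref{T2}). For all other systems satisfying conditions (A1), (A2) of Sect.~2 we prove the following.

\begin{itemize}
\item If there is a single nonconstant ray invariant, then $\E$ has a dispersionless Lax pair, and conversely. In particular, a Lax pair exists if and only if the Jacobi equation along the rays is reducible.

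\item If there is no Lax pair, the variational equations of all orders have the largest possible Galois groups. In the language of \cite{Mal}, the Galois pseudogroup of the rays is the whole contact pseudogroup.

\item For nondegenerate quadrics, ray invariants exist exactly when $g$ is Einstein-Weyl ($n=3$, under a condition on the symbol that holds for all scalar second order equations) or half-flat ($n=4$). They never exist for $n\geq5$, or for Lorentzian equations in $3+1$ dimensions.
\end{itemize}

The first two statements form Theorem \ref{T1}, our main result. It puts no restriction on the order, the number of unknowns, the dimension or the degree of the characteristic variety, and it does not use translational symmetry. The third statement is Theorem \ref{T3}. The equivalence between Lax pairs and geometry that it contains goes back to \cite{CK}. What is new is that nothing weaker than a Lax pair can occur.

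The idea of the proof is as follows. A short wave added to $u$ has a lasting effect on a ray only if its phase is constant along that ray. Such resonant covectors must annihilate the symbols of all ray invariants. The common zero set of these symbols is constrained by the contact bracket, and fills the whole cotangent space unless the resonant covectors form a linear space. The linear case produces a Lax pair.

We describe the Galois pseudogroup by first integrals on frame bundles, as in \cite{CW,BCD}, where it is computed for ODEs with the help of Cartan's classification of pseudogroups. The use of characteristic varieties to study infinite Lie algebras comes from \cite{GQS}. Lemma \ref{L5} is a variant of Lie's classification of irreducible contact pseudogroups of the plane, cf.\ \cite{SS}. We prove all that we need from these sources.

Sect.~2 contains the definitions and the statement of Theorem \ref{T1}, and Sect.~3 treats ray-trivial systems. Theorem \ref{T1} is proved in Sect.~4--6. Quadrics are the subject of Sect.~7, and examples are given in Sect.~8.

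\medskip
\noindent{\bf Conventions.} Everything is holomorphic, and real analytic systems are complexified. A {\it local function} is a germ of a meromorphic function of $x$, of finitely many derivatives of $u$, and of finitely many of the auxiliary variables introduced below. A structure is said to exist if it exists near some point. We pass to a nearby generic point whenever finitely many meromorphic or algebraic functions need to be holomorphic. A property holds `on every solution' if it holds identically on an open set of jets of solutions.

\section{Preliminaries}

\noindent{\bf The symbol module.} Let (\ref{E}) consist of $l$ equations of order $d$ for $l$ unknowns, with $n\geq3$, on a connected domain. We assume it is determined: the symbol $\sigma_E(\xi)$, an $l\times l$ matrix of forms of degree $d$, has nonzero determinant. In suitable linear coordinates the system is then solved for $\partial_1^du$. So $x$ and the derivatives $u_\alpha$ with $\alpha_1<d$ are coordinates on the infinite prolongation $\E^\infty$.

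Let $k$ be the field of local functions on $\E^\infty$, with total derivatives $\D_i$. Let $\delta$ be the differential at fixed $x$, and $\Omega$ the span of the $\delta u_\alpha$. The $\D_i$ act on $\Omega$ and commute with $\delta$, and the relations in $\Omega$ are those of the formal linearization. Filter $\Omega$ by the order $|\alpha|$, and write $\sigma(\beta)\in\gr\Omega$ for the leading part of $\beta\in\Omega$. Then $\gr\Omega$ is the cokernel of $\sigma_E(\xi)$ over $k[\xi]$, and $\D_i$ acts on it as $\xi_i$. We extend scalars without changing notation. Our first assumption is:

\begin{itemize}
\item[(A1)] For generic jets, the set $\Sigma=\{\det\sigma_E=0\}\subset\mathbb P^{n-1}$ is an irreducible hypersurface of degree at least two.
\end{itemize}

\noindent Singularities are allowed, and $\det\sigma_E$ may vanish on $\Sigma$ with any multiplicity.

\begin{lemma}\label{L1}
Let $v\neq0$ be a vector with components in an extension of $k$. Multiplication by $\xi\cdot v$ is injective on $\gr\Omega$. The support of any nonzero element of $\gr\Omega/(\xi\cdot v)\gr\Omega$ contains an irreducible component of $\Sigma\cap\{\xi\cdot v=0\}$.
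\end{lemma}

\Proof
The cokernel of a square polynomial matrix with nonzero determinant has a free resolution of length one. By the Auslander-Buchsbaum formula its associated primes have height one, so they are components of the zero set of the determinant. Apply this to $\sigma_E$ and to its restriction to the hyperplane $\xi\cdot v=0$.\done

\noindent{\bf Rays.} Put $m=n-2$ and choose coordinates $x=(t,q^1,\dots,q^m,z)$ in which the characteristic covectors near a generic one are
$$
\theta=dz-p_i\,dq^i-F\,dt .
$$
Here $F$ is a local function on the bundle $\cP\to\E^\infty$ with fibre $\Sigma$ and fibre coordinates $p$. Write $y=(q,p,z)$. The contact vector field with Hamiltonian $f$ is
$$
X_f=-f_{p_i}\D_{q^i}+(f-p_if_{p_i})\D_z+(\D_{q^i}f+p_i\D_zf)\partial_{p_i}.
$$
The rays are the trajectories of $H=\D_t+X_F$. We have
$$
L_H\theta=(\D_zF)\theta,\qquad [H,X_f]=X_{\cH f},\qquad\mbox{where}\quad \cH=H-\D_zF.
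$$
Let $v$ be the projection of $H$ to the $x$-space. The hyperplane $\xi\cdot v=0$ is tangent to $\Sigma$ at $\theta$. Both $H$ and $\cH$ act on $\Omega$ with symbol $\xi\cdot v$. By Lemma \ref{L1}, {\it they raise the order of every nonzero element by exactly one}.

On a solution, let $W$ be the bundle of covectors on $\cP$ that annihilate $H$. It is the cotangent bundle of the space of rays, and we identify it with that of a slice $t=const$. The contact structure gives $W$ an alternating form $\{\,,\}$, defined up to scale, with kernel $\langle\theta\rangle$. Let
$$
V=\{\xi:\ \xi\cdot v=0\}=\langle\theta,dq^1,\dots,dq^m\rangle\subset W
$$
be the covectors pulled back from the $x$-space. Then
\begin{equation}\label{Fpp}
L_H\,dq^i\equiv-F_{p_ip_j}\,dp_j \pmod V.
\end{equation}
The rank of $F_{pp}$ is the rank of the Gauss map of $\Sigma$. Our second assumption is:

\begin{itemize}
\item[(A2)] $\operatorname{rank}F_{pp}\geq\min(2,n-2)$, and the spaces $V,L_HV,L_H^2V,\dots$ span $W$.
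\end{itemize}

\noindent By (\ref{Fpp}), this holds whenever $\Sigma$ is not developable, that is, $\det F_{pp}\neq0$. So it holds for all curves satisfying (A1) and for all nonsingular hypersurfaces of degree at least two. It also covers some degenerate symbols, see Example 5.

\medskip
\noindent{\bf Variational equations.} Give $\C^{2m+1}$ the coordinates $\tau_0,\dots,\tau_{2m}$ and the contact form $\theta_0=\frac12\bigl(d\tau_0+\sum_{i=1}^m(\tau_id\tau_{m+i}-\tau_{m+i}d\tau_i)\bigr)$. The bracket of contact Hamiltonians is
\begin{equation}\label{br}
[a,b]=\{a,b\}+(2a-\mathsf Ea)\,b_{\tau_0}-a_{\tau_0}(2b-\mathsf Eb),
\end{equation}
where $\{\,,\}$ and $\mathsf E$ are the Poisson bracket and the Euler operator in $\tau_1,\dots,\tau_{2m}$.

A {\it frame} at a point of $\cP$ is a formal contact map $\Phi$ from $(\C^{2m+1},0)$ to the $y$-space at that point. Frames form a bundle $\cF\to\cP$. Their $r$-jets form a principal bundle whose group $\Gamma_r$ consists of the $r$-jets of contact transformations fixing $0$. Transport of frames by the ray flow lifts $H$ to $\cF$. On $r$-jets this lift is the $r$-th {\it variational equation}, and on the contact hyperplane it is the {\it Jacobi equation}.

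A {\it ray invariant} is a local function $I$ on $\cF$ with $HI=0$. The system is {\it ray-trivial} if there are $2n-3$ ray invariants on $\cP$ whose differentials are independent along solutions. These notions use only the rays on solutions and finite order dependence on jets, so they are contact invariant.

A {\it Lax pair} is an involutive distribution $\hat\Pi$ on $\E^\infty\times\{\lambda\}$, spanned by two fields of the form $A^i\D_i+B\partial_\lambda$ with local coefficients. We require that it project to planes $\Pi(\lambda)$ in the $x$-space whose annihilators sweep out an open part of $\Sigma$. This is the characteristic property studied in \cite{CK}.

\begin{theorem}\label{T1}
For a determined system satisfying {\rm(A1)} and {\rm(A2)}, exactly one of the following holds.
\begin{itemize}
\item[\rm(i)] The system is ray-trivial.
\item[\rm(ii)] The system is not ray-trivial, and it has a Lax pair. In this case the Jacobi equation has an invariant Lagrangian subbundle with local coefficients.
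\item[\rm(iii)] Every ray invariant is constant. In this case, for each $r$, the $r$-th variational equation has Galois group $\Gamma_r$ over the field of local functions on $\cP$.
\end{itemize}
\end{theorem}

Some parts of this are immediate. Given a Lax pair, the projectivized conormal bundles of its leaves are Legendrian and consist of characteristic covectors, so they are unions of rays. They foliate an open part of $\cP$, and their tangent spaces give an invariant Lagrangian subbundle $\Lambda$. The position of $\Phi^{-1}\Lambda$ in the Grassmannian provides nonconstant ray invariants, as it would for any proper invariant subbundle. Hence the three cases exclude each other.

In case (iii), adjoin the $r$-jet of $\Phi$ to the local functions on $\cP$. This extension is generated by a fundamental solution of the variational equation and has no new constants, so it is a Picard-Vessiot extension. The group $\Gamma_r$ acts on it by differential automorphisms, with fixed field the base field, so it is the Galois group.

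What remains is the following claim: {\it a system which is not ray-trivial and has a nonconstant ray invariant has a Lax pair.}

\section{Ray-trivial systems}

The response of the rays to a variation of the solution is measured by
$$
h=\delta F\in\Omega,\qquad \delta(Hf)=H\delta f+X_hf .
$$

\begin{theorem}\label{T2}
The system is ray-trivial if and only if $h=\cH w$ for some $w\in\Omega$ with coefficients local on $\cP$.
\end{theorem}

\Proof
Let $I^1,\dots,I^{2n-3}$ be independent first integrals. Define an $\Omega$-valued vector field $Y$ along the slices $t=const$ by $YI^j=-\delta I^j$. Then $[H,Y]I^j=-H\delta I^j=X_hI^j$, so $[H,Y]=X_h$. Applying $\theta$ gives $h=\cH(\theta(Y))$.

Conversely, let $h=\cH w$. Regard the elements of $\Omega$ as Cartan forms on $\cP$, and set
$$
\vartheta^j=dy^j-(Hy^j)\,dt-X_wy^j .
$$
Let $A^j_i$ be the total derivative of $Hy^j$ with respect to $y^i$. Then
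\begin{gather*}
L_H\bigl(dy^j-(Hy^j)dt\bigr)=A^j_i\bigl(dy^i-(Hy^i)dt\bigr)+X_hy^j,\\
L_H(X_wy^j)=A^j_i\,X_wy^i+X_{\cH w}y^j .
\end{gather*}
Thus $L_H\vartheta=A\vartheta$ and $\iota_H\vartheta=0$. It follows that, modulo the forms $\vartheta$, we have $d\vartheta^j\equiv\Theta^j$ with $\Theta^j\in\Lambda^2\Omega$ and $H\Theta=A\Theta$.

Filter $\Omega\otimes\Omega$ by total order. The symbol of $H$ there is $(\xi\cdot v)\otimes1+1\otimes(\xi\cdot v)$. This operator is injective: apply Lemma \ref{L1} to the component of highest degree in the first factor. Hence $\Theta=0$. The $\vartheta^j$ therefore form a Frobenius system on a finite order jet space, and its first integrals are the required ones.\done

The criterion is a finite algebraic test. If $\sigma(h)$ is divisible by $\xi\cdot v$, subtract a term $\cH w$ to lower the order of $h$, and repeat. Either we reach zero, or we reach an element
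\begin{equation}\label{h'}
h'=h-\cH w,\qquad \sigma(h')\notin(\xi\cdot v)\gr\Omega ,
\end{equation}
which is not in $\cH\Omega$. Each step is linear algebra over the function field of $\Sigma$, so the outcome does not depend on the base point.

\section{Resonances and the Galois algebra}

In Sect.~4--6 the system is not ray-trivial. Fix a point of $\cF$. Let $K$ be the field of local functions there, $C\subset K$ the field of ray invariants, and $\bar C\subset\bar K$ their algebraic closures. The derivation $H$ extends to $\bar K$ and vanishes on $\bar C$.

Take $h'$ as in (\ref{h'}). By Lemma \ref{L1}, the support of $\sigma(h')$ modulo $\xi\cdot v$ contains an irreducible component $R$ of $\Sigma\cap V$. We regard $R$ as a cone in $V$ over $\bar K$, and call its points {\it resonant covectors}.

A formal Hamiltonian $a=\sum a_\alpha\tau^\alpha$ acts on frames by composition on the right, at fixed $t$ and on a fixed solution. Denote this derivation by $\hat a=\sum a_\alpha\partial_\alpha$. Only finitely many $\partial_\alpha$ act nontrivially on a given local function. The $\partial_\alpha$ commute with $H$ and $\delta$, and their commutators are given by (\ref{br}), up to an overall sign.

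For a Hamiltonian $f$ on $\cP$, let $\sum f_\alpha\tau^\alpha$ be the formal Hamiltonian of the pull-back of $X_f$ by $\Phi$. In other words, expand $f\circ\Phi$ using total derivatives, and divide by the factor $\rho$ defined by $\Phi^*\theta=\rho\theta_0$. From the definition of transport,
\begin{equation}\label{tr}
H=\D_t+\sum F_\alpha\partial_\alpha,\qquad H(f_\alpha)=(\cH f)_\alpha,\qquad H(\Phi^*\xi)=\Phi^*(L_H\xi),\quad\xi\in W .
\end{equation}
Here $\Phi^*\xi$ lies in the space $W_0$ of linear forms in $\tau$, and $H$ acts on its coefficients.

Each $I\in C$ defines a functional $I^\sharp(a)=\sum a_\alpha\partial_\alpha I$, whose coefficients lie in $C$. Let $\fA$ be the $C$-span of these functionals. The {\it Galois algebra} $\fL\subset\bar K[[\tau]]$ is the annihilator of $\fA$.

\begin{lemma}\label{L2}
The space $\fL$ is closed under the bracket {\rm(\ref{br})}. If $\fA=0$, then $C=\C$.
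\end{lemma}

\Proof
For $a,b\in\fL$ and $I\in C$, the number $I^\sharp([a,b])$ equals, up to sign,
$$
\sum b_\beta\,(\partial_\beta I)^\sharp(a)-\sum a_\alpha\,(\partial_\alpha I)^\sharp(b)=0 .
$$
If $\fA=0$, every $I\in C$ is annihilated by all $\partial_\alpha$, and by (\ref{tr}) also by $\D_t$. So $I$ is a function on $\E^\infty$ with zero total derivatives. Then $\D_i\delta I=0$, whence $\delta I=0$ by Lemma \ref{L1}, and $I$ is constant.\done

Write a nonzero $c\in\fA$ as $c(a)=\sum c_\alpha a_\alpha$, and let $r$ be the largest $|\alpha|$ that occurs. The {\it leading form} of $c$ is the polynomial $\zeta\mapsto c(\zeta^r)$ on $W_0$. Let $\Xi\subset W_0$ be the common zero set of all leading forms. It is a cone defined over $C$.

Filter $\fL$ by the order of vanishing at $\tau=0$. By linear duality, $\gr_r\fL$ is the annihilator of the top parts of the functionals of order $r$ in $\fA$. Hence
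\begin{equation}\label{Xi}
\zeta\in\Xi\quad\Longleftrightarrow\quad\zeta^r\in\gr_r\fL\ \mbox{ for all }r\geq0 .
\end{equation}

\begin{lemma}\label{L3}
Resonant covectors belong to $\Xi$, that is, $\Phi^*R\subset\Xi$.
\end{lemma}

\Proof
Apply $\delta$ to $HI=0$. By (\ref{tr}) we get $\sum h_\alpha\partial_\alpha I=-H\delta I$. Moreover $h'_\alpha=h_\alpha-H(w_\alpha)$, and $H$ is $C$-linear. Thus, for every $c\in\fA$,
$$
\sum c_\alpha h'_\alpha=H\psi\quad\mbox{for some }\psi\in\Omega .
$$
Let $h'$ have order $N$ and $c$ have order $r$. Then $h'_\alpha$ has order at most $N+|\alpha|$. Its part of that order arises when all derivatives fall on the $\delta u_\beta$, and equals $\sigma(h')(\Phi^*\xi)^\alpha/(\rho(0)\,\alpha!)$. Since $H$ raises the order exactly by one, $\psi$ has order less than $N+r$. Comparing the parts of order $N+r$ gives
$$
c\bigl((\Phi^*\xi)^r\bigr)\,\sigma(h')\in(\xi\cdot v)\gr\Omega .
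$$
So the polynomial $c((\Phi^*\xi)^r)$ annihilates the class of $\sigma(h')$. It therefore vanishes on the support of this class, which contains $R$.\done

\begin{lemma}\label{L4}
Let $\tilde R$ be the smallest $L_H$-invariant subspace of $W$ containing $R$. If $\tilde R=W$, then $C=\C$.
\end{lemma}

\Proof
By (\ref{br}), the bracket induced on $\gr\fL$ is the Poisson bracket. For $\zeta,\eta\in\Xi$,
$$
\{\zeta^{i+1},\eta^{j+1}\}=(i+1)(j+1)\{\zeta,\eta\}\,\zeta^i\eta^j .
$$
If $\{\zeta,\eta\}\neq0$, all monomials $\zeta^i\eta^j$ thus lie in $\gr\fL$. By (\ref{Xi}), $\Xi$ then contains the plane $\langle\zeta,\eta\rangle$.

Let $Z$ be an irreducible component of $\Xi$ containing $\Phi^*R$. It is defined over $\bar C$, so its linear span is invariant under $H$. By (\ref{tr}) this span contains $\Phi^*\tilde R=W_0$. Hence $\{\zeta,\eta\}\neq0$ for generic $\zeta,\eta\in Z$, and the closure of $Z+Z$ lies in $\Xi$. This closure is irreducible and contains $Z$, so it equals $Z$. Thus $Z$ is a linear subspace, and $Z=W_0$.

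Nonzero functionals have nonzero leading forms, so $\fA=0$, and Lemma \ref{L2} applies.\done

\section{Lax pairs in four and more dimensions}

Here we prove Theorem \ref{T1} for $n\geq4$. Suppose that $C\neq\C$. Lemma \ref{L4} and (A2) give
\begin{equation}\label{notV}
V\not\subset\tilde R .
\end{equation}
Since $R$ is an irreducible hypersurface in $V$ which does not span $V$, it is a linear space of dimension $n-2$. Its annihilator $\Pi$ is a plane containing $v$.

\medskip
\noindent{\bf Step 1: $\Sigma$ is ruled, and $R$ is a ruling through $\theta$.} Let $\mathcal G$ be the closure over $\bar k$ of the point $R$ of the Grassmannian. It is an irreducible family of linear spaces contained in $\Sigma$. The projective lines annihilating its members sweep out an irreducible variety $Y$ of dimension at most $\dim\mathcal G+1$. As $v$ is a generic point of the dual variety $\Sigma^*$, we have $\Sigma^*\subset Y$. By (A2), $\dim\Sigma^*\geq2$, so $\dim\mathcal G\geq1$.

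If $\dim\mathcal G\geq2$, infinitely many members pass through a generic point of $\Sigma$. They all lie in the tangent hyperplane there, which forces $\Sigma$ to be a hyperplane. So $\mathcal G$ is a curve, and $Y=\Sigma^*$ is a surface containing the line $\mathbb P\Pi$. By biduality, $\theta$ annihilates the tangent space of $\Sigma^*$ at $v$, hence annihilates $\Pi$. Thus $\theta\in R$.

\medskip
\noindent{\bf Step 2: the lift.} Let $\lambda$ be a coordinate on $\mathcal G$ and $\alpha^1,\dots,\alpha^{n-2}$ a basis of $R(\lambda)$, so that $\theta=\mu_a\alpha^a$. The tangent hyperplane is $V=R+\langle\theta_\lambda\rangle$, where $\theta_\lambda=\mu_a\alpha^a_\lambda$. The map $R\to\Pi^*$, $\alpha\mapsto\alpha_\lambda|_\Pi$, is onto, since otherwise $v$ would depend on $\lambda$ alone and $\Sigma^*$ would be a curve. Choose the basis so that $\alpha^1_\lambda,\alpha^2_\lambda$ are independent on $\Pi$, while $\alpha^a_\lambda|_\Pi=0$ for $a\geq3$. Put $\varepsilon=\alpha^1_\lambda\wedge\alpha^2_\lambda$.

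Work on a solution, in the space with coordinates $x,\lambda$. There is a form $\varpi=d\lambda+\varpi_idx^i$ with local coefficients such that
\begin{equation}\label{str}
\begin{aligned}
&d\alpha^b\equiv\varpi\wedge\alpha^b_\lambda\quad(b=1,2),\qquad d\alpha^a\equiv\kappa^a\varepsilon\quad(a\geq3)&&\pmod{\alpha},\\
&d\varpi\equiv\kappa^0\varepsilon&&\pmod{\alpha,\varpi}.
\end{aligned}
\end{equation}
Indeed, the first two conditions are two independent linear equations for $\varpi_idx^i|_\Pi$, and the others define the functions $\kappa$. This is the normal lift of \cite{CK}. If all $\kappa$ vanish, then $\hat\Pi=\ker\langle\alpha^1,\dots,\alpha^{n-2},\varpi\rangle$ is a Lax pair.

\medskip
\noindent{\bf Step 3: all $\kappa$ vanish.} The covector $\iota_v\varepsilon$ annihilates $v$ but not $\Pi$, so it spans $V/R$. For $a\geq3$ we have
$$
L_H\alpha^a\equiv\kappa^a\,\iota_v\varepsilon\pmod R,
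$$
and (\ref{notV}) gives $\kappa^a=0$. Now $d\theta\equiv\varpi\wedge\theta_\lambda$ modulo the $\alpha$'s. Since $\iota_Hd\theta\in\langle\theta\rangle$ and $\theta_\lambda(v)=0$, this gives $\varpi(H)=0$. Therefore
$$
L_H\alpha^b\equiv-\alpha^b_\lambda(v)\,\varpi\pmod R,\qquad L_H\varpi\equiv\kappa^0\,\iota_v\varepsilon\pmod{R,\varpi}.
$$
The first relation shows that $\varpi\in\tilde R$. The second, with (\ref{notV}), then gives $\kappa^0=0$. This establishes Theorem \ref{T1} for $n\geq4$.

\section{Lax pairs in three dimensions}

Let $n=3$ and $C\neq\C$. The cone $R$ is now the line spanned by a single covector $\xi$, which is algebraic over the function field of $\Sigma$. Note that a rank two distribution on $\cP$ which contains $H$ and is $H$-invariant is involutive.

\medskip
\noindent{\bf Case 1: $\xi$ is not proportional to $\theta$.} By (\ref{Fpp}), $(L_H\xi)(\partial_p)\neq0$. By Lemma \ref{L4}, $\tilde R=\langle\xi,L_H\xi\rangle$. The annihilator of $\tilde R$ is then an involutive rank two distribution on $\cP$. It is transversal to $\partial_p$ and projects to the characteristic planes $\ker\xi$. The point $\xi\in\Sigma$ moves with $p$, because the tangent lines of $\Sigma$ do not all pass through one point. So this is a Lax pair with $\lambda=p$.

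\medskip
\noindent{\bf Case 2: $\xi=\theta$.} This is the only possibility for a conic. Lemma \ref{L3} gives $\tau_0\in\Xi$. Let $\fL_0\subset\fL$ consist of the Hamiltonians whose vector fields vanish at $0$.

\begin{lemma}\label{L5}
If $\tau_0\in\Xi$ and $\fA\neq0$, then $\fL_0$ preserves a line in the contact plane at $0$, and this line can be chosen over $\bar C$.
\end{lemma}

\Proof
Give $\tau_1,\tau_2$ weight one and $\tau_0$ weight two. Let $\fg$ be the graded algebra of $\fL$ for the weight filtration, and let $B_b$ be the space of forms of degree $b$ in $\tau_1,\tau_2$. For $f\in B_b$ and $f'\in B_e$, formula (\ref{br}) reads
\begin{equation}\label{br2}
[\tau_0^af,\tau_0^cf']=\tau_0^{a+c}\{f,f'\}+\bigl((2-b)c-(2-e)a\bigr)\tau_0^{a+c-1}ff' .
\end{equation}
The algebra $\fL_0$ acts on the contact plane through the weight two part of $\fg$. This is a subalgebra of $B_2\oplus\langle\tau_0\rangle\cong\mathfrak{gl}_2$ defined over $C$. If it is solvable, Lie's theorem gives the line. Otherwise $B_2\subset\fg$, and $\fg$ is a sum of modules $\tau_0^aB_b$, since those of equal weight are irreducible and pairwise non-isomorphic. We show in three steps that $\fg$ then contains all of them. This means $\fA=0$, a contradiction.

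(a) {\it $[\tau_i,\fg]\subset\fg$ for $i=1,2$.} For $I\in C$ we have $(\hat\tau_iI)^\sharp=\hat\tau_i(I^\sharp)\pm I^\sharp\circ\operatorname{ad}\tau_i$, where $\hat\tau_i$ differentiates the coefficients of $I^\sharp$. Hence $\hat\tau_i(c)\pm c\circ\operatorname{ad}\tau_i\in\fA$ for all $c\in\fA$. The second term raises the weight of a functional by one, and the first does not raise it. So the space of top weight parts of elements of $\fA$ is stable under composition with $\operatorname{ad}\tau_i$. Its annihilator is $\fg$, which proves (a). By (\ref{br2}) it follows that
\begin{equation}\label{low}
\tau_0^aB_b\subset\fg\quad\Longrightarrow\quad\tau_0^aB_{b-1}\subset\fg\ \ (b\geq1),\qquad\tau_0^{a-1}B_{b+1}\subset\fg\ \ (a\geq1).
\end{equation}

(b) {\it $\tau_0^2\in\fg$.} By (\ref{Xi}) there is $f\in\fL$ equal to $\tau_0^2$ plus terms of degree at least three. Its only possible term of weight less than four is some $f_3\in B_3$. Suppose $f_3\neq0$, so that $B_3\subset\fg$. Take elements of $\fL$ with lowest weight parts $g_2\in B_2$ and $g_3\in B_3$. Both vanish to second order, and the quadratic part of the second is a multiple of $\tau_0^2$. So their bracket vanishes to third order, and its part of weight three is $\{g_2,g_3\}$. As $\{B_2,B_3\}=B_3$, subtracting such brackets from $f$ removes $f_3$ and keeps the quadratic part $\tau_0^2$. The lowest weight part of $f$ now has weight four and contains $\tau_0^2$, which proves (b).

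(c) By (\ref{Xi}), $\fL$ is infinite-dimensional. So $\fg$ contains some $\tau_0^aB_b$ with $a+b\geq3$, and by (\ref{low}) it contains $B_3$. Since $\{B_3,B_b\}=B_{b+1}$ for $b\geq1$, it contains all $B_b$ with $b\geq3$. For $f\in B_b$,
$$
[\tau_0^2,\tau_0^cf]=2(c+b-2)\,\tau_0^{c+1}f .
$$
So $\fg$ contains all $\tau_0^cB_b$ with $b\geq3$, and the remaining modules follow from (\ref{low}).\done

Let $e$ be the line given by Lemma \ref{L5}, and let $\varkappa$ be the slope of $\Phi_*e$ in the contact plane of the $y$-space. The slope of $e$ lies in $\bar C$, so it is annihilated by $H$ and by $\fL$. Hence the line field $\Phi_*e$ is $H$-invariant, and $\hat a\varkappa=0$ for all $a\in\fL_0$.

By duality, the differential of $\varkappa$ along the fibres of $\cF\to\cP$ is a combination of the fibre differentials of finitely many invariants $I_1,\dots,I_j$. We may take these differentials to be independent. Near a generic point, a common level set of $I_1,\dots,I_j$ is $H$-invariant and submerses onto $\cP$, and $\varkappa$ is constant on its fibres. So $\Phi_*e$ descends from this level set to an $H$-invariant line field on $\cP$, contained in $\ker\theta$ and with local coefficients.

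Together with $H$, this line field spans an involutive distribution. The direction $\partial_p$ is not $H$-invariant, since $F_{pp}\neq0$. So the distribution is generically transversal to $\partial_p$, and projects to $\ker\theta$. It is a Lax pair, and the proof of Theorem \ref{T1} is complete.

\section{Quadrics: Einstein-Weyl geometry and self-duality}

Suppose that $\Sigma$ is a nondegenerate quadric $g^\sharp(\xi,\xi)=0$, and let $g$ be a metric with local coefficients in the corresponding conformal class. Call the symbol {\it reduced} if $g^\sharp(\xi,\xi)$ annihilates $\gr\Omega$. This holds if $\det\sigma_E$ is quadratic, and also if $\sigma_E$ is a scalar quadratic form times the identity. So it holds for all scalar second order equations and for the four classes of \cite{FK}.

\begin{theorem}\label{T3}
Let $\Sigma$ be a nondegenerate quadric. The system is ray-trivial if and only if $\delta g$ is pure gauge, that is, $\delta g=L_Yg+\varphi g$ with $Y$ and $\varphi$ having coefficients in $\Omega$. If it is not ray-trivial, then:
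\begin{itemize}
\item[\rm(a)] For $n\geq5$, every ray invariant is constant.
\item[\rm(b)] For $n=4$, nonconstant ray invariants exist if and only if $g$ is half-flat on every solution. They do not exist for real systems of Lorentzian signature.
\item[\rm(c)] For $n=3$ and a reduced symbol, nonconstant ray invariants exist if and only if $g$ is Einstein-Weyl on every solution, with a Weyl covector $\omega$ having local coefficients.
\end{itemize}
\end{theorem}

\Proof
We identify vectors with covectors by $g$. Write $\ell$ for a null vector and $S$ for the geodesic spray on the null cone. Contact Hamiltonians are functions of degree one in $\ell$. Up to a common factor, $h$ and $\cH w$ become $-\frac12\delta g(\ell,\ell)$ and $Sw$. A pure gauge variation has $\delta g(\ell,\ell)=2S\,g(Y,\ell)$, so it gives a ray-trivial system by Theorem \ref{T2}.

Otherwise, choose a tensor $\gamma$ of minimal order $N$ among those equal to $\delta g$ modulo pure gauge. Let $\bar\gamma$ be its part of order $N$. We claim that
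\begin{equation}\label{min}
\bar\gamma(\ell,\ell)\notin(\xi\cdot\ell)\gr\Omega .
\end{equation}
If not, the quotient $\bar\gamma(\ell,\ell)/(\xi\cdot\ell)$ is a rational function of degree one on the cone, with values in $\gr_{N-1}\Omega$. It has no poles, because multiplication by $\xi\cdot\ell$ is injective for every $\ell\neq0$. As the cone is normal, the quotient is linear in $\ell$. Subtracting a suitable $L_Yg$ makes $\bar\gamma$ a multiple of $g$, and subtracting $\varphi g$ then lowers $N$. This proves (\ref{min}), and by Theorem \ref{T2} the system is not ray-trivial.

\medskip
(a) A nondegenerate quadric in $n\geq5$ variables contains no linear space of dimension $n-2$. So there is no Lax pair, and Theorem \ref{T1} applies.

\medskip
(b) The leaves of a Lax pair are totally null surfaces tangent to an open set of planes of one ruling. By Penrose \cite{Pen}, they exist exactly when the corresponding half of the Weyl tensor vanishes, and they are then the leaves of the twistor distribution. With Theorem \ref{T1} this gives the first assertion.

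In Lorentzian signature the two halves of the Weyl tensor are conjugate. So it suffices to show that the two rulings $\Pi_\pm$ cannot both give Lax pairs. Suppose they do, and let $\Lambda_\pm$ be the invariant Lagrangian subbundles. For the invariants given by the position of $\Phi^{-1}\Lambda_\pm$, the functionals $I^\sharp$ have order two, and their top parts are the components of the Hessian of $a$ on $\Phi^{-1}\Lambda_\pm$. So every element of $\Xi$ annihilates $\Phi^{-1}\Lambda_\pm$. By Lemma \ref{L3}, $R$ annihilates both $\Pi_+$ and $\Pi_-$. Then $R\subset\langle\theta\rangle$, although $\dim R=2$.

\medskip
(c) An Einstein-Weyl structure has a Lax pair formed by its totally geodesic null surfaces \cite{Car}. Conversely, suppose there is a ray invariant, hence a Lax pair. Let $U(\ell)$ be the expansion of the null generators of the leaf tangent to $\ell$. It is a local function of degree one in $\ell$, and satisfies the Raychaudhuri equation
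\begin{equation}\label{Ric}
SU+U^2+\Ric(\ell,\ell)=0 .
\end{equation}
If $U=\frac12\omega(\ell)$ is linear in $\ell$, then (\ref{Ric}) says that $R_{ab}+\frac12\nabla_{(a}\omega_{b)}+\frac14\omega_a\omega_b$ is proportional to $g_{ab}$. These are the Einstein-Weyl equations for the connection with $\mathbb Dg=\omega\otimes g$. So we have to prove that $U$ is linear.

\smallskip
{\it Linearization.} Describe $\ell$ by its components in an orthonormal frame, and apply $\delta$ to (\ref{Ric}). This equation is natural under diffeomorphisms, rescalings and rotations of the frame. We may therefore take the variation of $g$ to be $\gamma$, and that of the frame to be $-\frac12\gamma$. Let $U_a=\partial U/\partial\ell^a$, for any extension of $U$ of degree one. Modulo terms of order at most $N$, the standard variation formulae give
\begin{align*}
(\delta S)U&\equiv\tfrac12\bigl((\nabla^a\gamma)(\ell,\ell)-\ell^b\nabla_\ell\gamma^a_b\bigr)U_a,\\
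\delta\Ric(\ell,\ell)&\equiv S\beta-\tfrac12(\square\gamma)(\ell,\ell),\qquad
\beta=(\operatorname{div}\gamma)(\ell)-\tfrac12\nabla_\ell\operatorname{tr}\gamma .
\end{align*}
With $\psi=\delta U+\beta$, the linearized equation becomes
$$
(S+2U)\psi\equiv\tfrac12(\square\gamma)(\ell,\ell)+2U\beta-(\delta S)U .
$$
Since the symbol is reduced, $\square$ raises the order by at most one. The right hand side thus has order at most $N+1$, and $\psi$ has order at most $N$. Let $G$ be the part of order $N+1$ of $\square\gamma$. We obtain
\begin{equation}\label{sub}
G(\ell,\ell)+4U\bar\gamma(\xi,\ell)-(\xi^aU_a)\,\bar\gamma(\ell,\ell)\in(\xi\cdot\ell)\gr\Omega .
\end{equation}

\smallskip
{\it The transport equation.} The module $\gr\Omega$ is torsion-free over the cone, so it defines a vector bundle on the conic. The operator $\square$ induces maps $T:\gr_j\Omega\to\gr_{j+1}\Omega$ such that
\begin{equation}\label{Leib}
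T(af)=a\,Tf+2(Sa)f
\end{equation}
for functions $a(\xi)$ on the cone. If the conic is parametrized by $\ell=\ell(\lambda)$ and $\xi=\ell(\mu)$, then $\xi\cdot\ell$ is a multiple of $(\lambda-\mu)^2$.

Let $e(\xi)$ be a unit vector orthogonal to $\xi$. By (\ref{min}) and Lemma \ref{L1}, $\bar\gamma(\ell,\ell)$ does not vanish to second order at $\lambda=\mu$. So $\bar\gamma(\xi,\xi)$ and $\bar\gamma(\xi,e)$ are not both zero. Along rays, $\xi$ is parallel and $e$ is parallel modulo $\xi$.

If $f=\bar\gamma(\xi,\xi)\neq0$, then $Tf=G(\xi,\xi)$. Setting $\ell=\xi$ in (\ref{sub}) and using $\ell^aU_a=U$ gives $Tf+3Uf=0$. If $\bar\gamma(\xi,\xi)=0$, put $f=\bar\gamma(\xi,e)$, so that $Tf=G(\xi,e)$. Differentiating (\ref{sub}) in $\lambda$ at $\lambda=\mu$ gives $2Tf+4Uf-2Uf=0$. In both cases
\begin{equation}\label{transp}
Tf=-c\,Uf,\qquad f\neq0,\qquad c\in\{1,3\},
\end{equation}
where $f$ is a regular section defined over $k$. In particular, $U$ is a rational function on the cone.

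\smallskip
{\it Absence of poles.} Suppose $U$ has a pole of order $r\geq1$ along a divisor $\zeta=0$ defined over $\bar k$. The pole of $SU$ has order at most $r+1$. So (\ref{Ric}) forces $r=1$ and $U=S\zeta/\zeta+{}$regular terms, with $S\zeta\neq0$ on the divisor. Write $f=\zeta^jf_0$, where $j\geq0$ and $f_0$ does not vanish on the divisor. Then (\ref{Leib}) and (\ref{transp}) give $2j=-c$, which is impossible. So $U$ is regular of degree one on the cone, hence linear. This establishes Theorem \ref{T3}.\done

\noindent{\bf Remark.} Equation (\ref{transp}) is an explicit formula for the Weyl covector:
\begin{equation}\label{om}
\omega(\xi)=-\frac23\,\frac{G(\xi,\xi)}{\bar\gamma(\xi,\xi)},\qquad\mbox{or}\qquad
\omega(\xi)=-2\,\frac{G(\xi,e)}{\bar\gamma(\xi,e)}\quad\mbox{if }\ \bar\gamma(\xi,\xi)=0 .
\end{equation}
It applies to every system in Theorem \ref{T3}(c). These include Monge-Amp\`ere equations, which are not covered by the algebraic procedure of \cite{BFKN}.

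\section{Examples}

A nonzero element of order zero never lies in $\cH\Omega$. So a system is not ray-trivial if its characteristic variety depends on $u$ but not on the derivatives of $u$.

\medskip
\noindent{\bf Example 1.} For the dKP equation $u_{xt}-(uu_x)_x-u_{yy}=0$, take $g=dy^2-4dxdt-4u\,dt^2$. Then $\gamma=-4\delta u\,dt^2$ has order zero. The linearized equation gives $\square\,\delta u\equiv-u_x\delta u_x$, and $\nabla dt=u_x\,dt^2$. Hence $G=-3u_x\xi_x\bar\gamma$. Formula (\ref{om}) yields $\omega=-4u_xdt$, in agreement with \cite{FK}. This is case (ii) of Theorem \ref{T1}.

\medskip
\noindent{\bf Example 2.} The equation $u_{tt}=\triangle f(u)$ with $f''\neq0$ is not ray-trivial. In three or more space dimensions it is in case (iii), by Theorem \ref{T3}(a),(b). So, for every such $f$, all its variational equations have maximal Galois group.

\medskip
\noindent{\bf Example 3.} For timelike minimal hypersurfaces of Minkowski space, $g$ is the induced metric. Modulo a tangential diffeomorphism, $\delta g$ is a nonzero multiple of $\delta u$ times the second fundamental form. This has order zero and is trace-free, so the equation is not ray-trivial. Relativistic membranes of dimension $3+1$ and higher are therefore in case (iii).

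\medskip
\noindent{\bf Example 4.} A nonsingular hypersurface of degree at least three in $\mathbb P^{n-1}$, $n\geq4$, is not swept out by linear spaces of codimension one in it. A system with such a characteristic variety has no Lax pair, so it is either ray-trivial or in case (iii). For $n=3$, Theorem \ref{T1} applies to irreducible characteristic curves of every degree and genus, and gives a criterion for higher order equations.

\medskip
\noindent{\bf Example 5.} Let $n=5$, and let $\Sigma$ be a quadric of rank four whose vertex is a contact form $\nu$, as in \cite{KM}. Then $F_{pp}$ has rank two, and its kernel is the direction of $\nu$ in $V/\theta$. The annihilator of the span in (A2) is an $H$-invariant bundle of directions tangent to $\Sigma$, so it lies in this kernel. The derivative of the direction $\nu$ along a ray is $\pm\iota_vd\nu$, which is not in $\langle\theta,\nu\rangle$ for generic null $v$. So (A2) holds, and Theorem \ref{T1} applies to these degenerate symbols as well.

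\section{Concluding remarks}

\noindent{\bf (a)} Rays cannot distinguish between ray-trivial systems, which include all semilinear equations. The non-integrable system with conformally flat symbol found in \cite[Sect.~6]{FK} has constant characteristic cone and is of this type. A Galois criterion for such systems would have to use the lower order terms of the linearization.

\medskip
\noindent{\bf (b)} Irreducibility cannot simply be dropped from Theorem \ref{T1}. Coupling $u_{tt}=w\triangle u$ to $w_t=0$ adds a hyperplane to the characteristic variety. The frequency is then conserved along the rays of the quadric component, although for $n\geq5$ that component supports no Lax pair.

\medskip
\noindent{\bf (c)} In case (ii) the Galois pseudogroup preserves a Legendrian foliation, so it acts on the twistor space of the Lax pair. We have not determined which pseudogroups occur there. We have also made no claim about hydrodynamic reductions beyond the classes of \cite{FK}.

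\begin{thebibliography}{99}

\bibitem{BFKN} S. Berjawi, E.V. Ferapontov, B. Kruglikov, V. Novikov, Second-order PDEs in 3D with Einstein-Weyl conformal structure, arXiv:2104.02716.

\bibitem{BCD} D. Bl\'azquez-Sanz, G. Casale, J.S. D\'{\i}az Arboleda, Malgrange-Galois groupoid of Painlev\'e VI equation with parameters, arXiv:2005.10291.

\bibitem{CK} D.M.J. Calderbank, B. Kruglikov, Integrability via geometry: dispersionless differential equations in three and four dimensions, Comm. Math. Phys. {\bf 382} (2021); arXiv:1612.02753.

\bibitem{Car} E. Cartan, Sur une classe d'espaces de Weyl, Ann. Sci. \'Ecole Norm. Sup. {\bf 60} (1943) 1--16.

\bibitem{CW} G. Casale, J.-A. Weil, Galoisian methods for testing irreducibility of order two nonlinear differential equations, arXiv:1504.08134.

\bibitem{FK} E.V. Ferapontov, B. Kruglikov, Dispersionless integrable systems in 3D and Einstein-Weyl geometry, J. Diff. Geom. {\bf 97} (2014) 215--254.

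\bibitem{GQS} V. Guillemin, D. Quillen, S. Sternberg, The classification of the complex primitive infinite pseudogroups, Proc. Nat. Acad. Sci. USA {\bf 55} (1966) 687--690.

\bibitem{KM} B. Kruglikov, O. Makhmali, Zero-curvature subconformal structures and dispersionless integrability in dimension five, arXiv:2307.04279.

\bibitem{Mal} B. Malgrange, Le groupo\"{\i}de de Galois d'un feuilletage, Monogr. Enseign. Math. {\bf 38} (2001) 465--501.

\bibitem{MR} J.J. Morales-Ruiz, J.-P. Ramis, Galoisian obstructions to integrability of Hamiltonian systems, Methods Appl. Anal. {\bf 8} (2001) 33--95.

\bibitem{MRS} J.J. Morales-Ruiz, J.-P. Ramis, C. Sim\'o, Integrability of Hamiltonian systems and differential Galois groups of higher variational equations, Ann. Sci. \'Ecole Norm. Sup. {\bf 40} (2007) 845--884.

\bibitem{Pen} R. Penrose, Nonlinear gravitons and curved twistor theory, Gen. Rel. Grav. {\bf 7} (1976) 31--52.

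\bibitem{SS} I.M. Singer, S. Sternberg, The infinite groups of Lie and Cartan I, J. Analyse Math. {\bf 15} (1965) 1--114.

\end{thebibliography}

\end{document}
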